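\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\w}{\widetilde}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\un}{{\underline{n}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Weil--Poincar\'e series and resolutions of valuations\\
on rational double points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade proved that the combinatorial type of the
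minimal resolution of a collection of curve valuations, or of divisorial ones,
on a rational double point can be read from its Weil--Poincar\'e series, with
exceptions on $\E_7$ and $\E_8$. We give a short self-contained proof. All the
pairwise intersection numbers are found at once, from the behaviour of the
series at $1$ and from the directions of its exponents. This reduces both
statements to the case of one branch. That case is settled by one formula, valid
on all rational double points, from which the exceptions also emerge.
\end{abstract}

\section{Introduction}

A curve germ $C$ on a normal surface singularity $(S,0)$ cuts out a link in the
boundary $L$ of a small neighbourhood of the point $0$ in $S$. For $S=\C^2$,
Yamamoto \cite{Yam} showed that such links are classified by their Alexander
polynomials in several variables. Campillo, Delgado and Gusein-Zade gave another
proof, together with a version for divisorial valuations \cite{FAOM}, and later
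treated the $\E_8$-singularity, for which $L$ is the Poincar\'e sphere \cite{MZ}.
In \cite{Ark} they extended these results to all rational double points, with the
Weil--Poincar\'e series in place of the Alexander polynomial.

For one valuation, the proof in \cite{Ark} inspects the inverse intersection
matrices of $\A_k$, $\D_k$, $\E_6$, $\E_7$ and $\E_8$ in turn, with subcases for
curves and for divisors. For several curves it uses induction. One has to find a
branch whose factor in the projection formula can be recognized in the series,
and a table of fourteen series covers the cases in which there is no such branch.
Several further steps are taken over from \cite{MZ}.

Here we prove the two main theorems of \cite{Ark} without the matrices, the
induction or the table. The main observation concerns a curve with $r$ branches
$C_i$. The leading term at $1$ of a one-variable specialization of the series
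gives the \emph{product} of the intersection numbers of $C_i$ with the other
branches, and an extremal exponent of the series gives their \emph{ratios}. So
all these numbers are known, and the series of each branch is obtained by
division. Divisorial valuations are reduced to curves by the same two tools.
For one branch we write the series in a form common to all rational double
points, and only one number and one tail of the graph remain to be identified.

Some of the ingredients are not new. The pre-resolution, the idea of comparing
the smallest exponents and the monotonicity in Lemma~\ref{lem:tree} come from
\cite{MZ,Ark}. The identity in that lemma follows from the formulae of \cite{EN}
and is a basic tool in \cite{GGP,GR}. Lemma~\ref{lem:const} and
equation~(\ref{eq:torres}) are the counterparts of the equality $\Delta(1)=1$ for
knots and of the formula of Torres \cite{Torres}. The same specialization,
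divided by $(1-t)^{r-2}$, is used by Delgado \cite[Section 5]{Del}, who recovers
the analogues of intersection numbers for completely symmetric semigroups with
$r\le3$. No result of these papers is used in the reconstruction below: we rely
only on standard facts about blow-ups and plane branches.

\section{The Weil--Poincar\'e series}

Let $(S,0)$ be a rational double point, let $(\XX_0,\DD_0)\to(S,0)$ be its
minimal resolution and let $\Gamma_0$ be the dual graph of $\DD_0$. Any other
resolution is obtained from $\XX_0$ by blow-ups. Its exceptional components
$E_\sigma$ are rational curves indexed by the vertices of a tree $\Gamma$. We
write $[\alpha,\beta]$ for the path joining two vertices. The matrix
$(m_{\sigma\delta})=-(E_\sigma\circ E_\delta)^{-1}$ is positive definite and has
positive entries.

A \emph{branch} is an irreducible curve germ on $(S,0)$. If $\w C$ is the strict
transform of a branch $C$, its total transform in the sense of Mumford \cite{Mum}
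is
$$
\overline C=\w C+\sum_\sigma m_\sigma(C)E_\sigma,\qquad
m_\sigma(C)=\sum_\delta m_{\sigma\delta}\,(\w C\circ E_\delta).
$$
We call $m_\sigma(C)$ the multiplicity of $C$ along $E_\sigma$. The intersection
number of two different branches is $(C\circ C')=(\overline C\circ\w C')$. The
numbers $m_{\sigma\delta}$, $m_\sigma(C)$ and $(C\circ C')$ are not changed by
further blow-ups. A branch is a \emph{curvette} at $E_\tau$ if $\w C$ is smooth
and meets $E_\tau$ transversally at a smooth point of the exceptional divisor.
In that case $m_\sigma(C)=m_{\sigma\tau}$.

Let $v_1,\dots,v_r$ be either the valuations of different branches
$C_1,\dots,C_r$ or different divisorial valuations. In the first case take an
embedded resolution of $\bigcup C_i$, let $E_{\tau(i)}$ be the component met by
$\w C_i$, and attach an arrow to $\tau(i)$. In the second case take a resolution
containing the divisors $E_{\tau(i)}$ which define the $v_i$; there are no
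arrows. Put $\um_\sigma=(m_{\sigma\tau(1)},\dots,m_{\sigma\tau(r)})$, and let
$\chi_\sigma$ be $2$ minus the number of edges and arrows at $\sigma$.

\begin{definition}[\cite{Ark}]
The \emph{Weil--Poincar\'e series} of the collection is
\begin{equation}\label{eq:def}
P_{\{v_i\}}(t_1,\dots,t_r)=\prod_{\sigma\in\Gamma}
\bigl(1-\ut^{\,\um_\sigma}\bigr)^{-\chi_\sigma}.
\end{equation}
\end{definition}

The product does not depend on the resolution. Indeed, a blow-up either creates
a vertex with $\chi=0$, or lowers some $\chi_\sigma$ by one and creates a vertex
with $\chi=1$ and the same vector $\um_\sigma$. Collecting equal factors in
(\ref{eq:def}), one gets the \emph{reduced form}
$\prod(1-\ut^{\,\un})^{s_\un}$ with $s_\un\ne0$, which is determined by the
series. The exponents $\un$ occurring in it will be called \emph{visible}. For
one branch $C$ we write $P_C(t)$.

\begin{lemma}\label{lem:tree}
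If $\gamma\in[\alpha,\beta]$, then
$m_{\alpha\beta}m_{\gamma\gamma}=m_{\alpha\gamma}m_{\gamma\beta}$. The ratio
$m_{\sigma\beta}/m_{\sigma\alpha}$ depends only on the vertex of
$[\alpha,\beta]$ nearest to $\sigma$, and it increases strictly as this vertex
moves from $\alpha$ to $\beta$.
\end{lemma}

\begin{proof}
For the identity we may assume $\gamma\neq\alpha,\beta$. Let $\Delta$ be the
component of $\Gamma\setminus\{\gamma\}$ containing $\alpha$, and put
$u_\delta=m_{\delta\beta}m_{\gamma\gamma}-m_{\delta\gamma}m_{\gamma\beta}$.
Since $u_\gamma=0$ and $\beta,\gamma\notin\Delta$, one has
$\sum_{\delta\in\Delta}u_\delta(E_\delta\circ E_\sigma)=0$ for all
$\sigma\in\Delta$. The intersection form is definite, so $u_\alpha=0$.

If $\gamma$ is the vertex of $[\alpha,\beta]$ nearest to $\sigma$, the identity
gives $m_{\sigma\beta}/m_{\sigma\alpha}=m_{\gamma\beta}/m_{\gamma\alpha}$. It
also shows that passing from $\gamma$ to the next vertex $\gamma'$ multiplies the
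ratio by $m_{\gamma\gamma}m_{\gamma'\gamma'}/m_{\gamma\gamma'}^2$, which exceeds
$1$ by positive definiteness.
\end{proof}

If $v$ is the valuation of a divisor $E_\tau$ and $C$ is a curvette at $E_\tau$,
then
\begin{equation}\label{eq:curvette}
P_C(t)=(1-t^{m_{\tau\tau}})\,P_v(t).
\end{equation}

\begin{lemma}\label{lem:const}
There is a number $\kappa>0$, depending only on $S$, such that
$\lim_{t\to1}(1-t)P_C(t)=\kappa$ for every branch $C$. Consequently
$\lim_{t\to1}(1-t)^2P_v(t)=\kappa/m_{\tau\tau}$ for the valuation $v$ of
$E_\tau$.
\end{lemma}

\begin{proof}
Every branch is a curvette at some $E_\tau$. Compute the $\chi_\sigma$ without
arrows, so that $\sum\chi_\sigma=2$. By (\ref{eq:curvette}) the first limit
equals $F(\tau)=m_{\tau\tau}\prod_\sigma m_{\sigma\tau}^{-\chi_\sigma}$. Any two
divisors appear in a common resolution, so it is enough to compare adjacent
vertices $\tau$ and $\tau'$. On each side of the edge joining them the sum of the
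$\chi_\sigma$ is $1$, and $m_{\sigma\tau}/m_{\sigma\tau'}$ is constant by
Lemma~\ref{lem:tree}. Hence
\[
\frac{F(\tau)}{F(\tau')}=\frac{m_{\tau\tau}}{m_{\tau'\tau'}}\cdot
\frac{m_{\tau\tau'}}{m_{\tau\tau}}\cdot\frac{m_{\tau'\tau'}}{m_{\tau\tau'}}=1.
\qedhere
\]
\end{proof}

\section{Branches on the $\E_7$- and $\E_8$-singularities with equal
Weil--Poincar\'e series}

As in \cite{Ark}, the graph $\E_7$ is the chain $1,2,3,5,6,7$ with the vertex $4$
attached to $3$, and in $\E_8$ the chain is continued by the vertex $8$. Put
$$
(\xi,\eta)=(2,7)\ \text{ for }\E_7,\qquad (\xi,\eta)=(6,8)\ \text{ for }\E_8 .
$$

\begin{example}[cf.\ \cite{Ark,MZ}]\label{ex}
Let $x,y$ be coordinates at a smooth point of $\DD_0$ with $E_\eta=\{x=0\}$.
Consider the branch whose strict transform is $y^2=x$ for $\E_7$ and $y^2=x^5$
for $\E_8$. It has the same series as a curvette at $E_\xi$, namely
$$
\frac{(1-t^6)(1-t^8)}{(1-t^2)(1-t^3)(1-t^4)}\quad\text{and}\quad
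\frac{(1-t^{12})(1-t^{18})}{(1-t^4)(1-t^6)(1-t^9)}
$$
respectively, but a different minimal resolution.
\end{example}

\section{Main statements}

The \emph{combinatorial type} of a resolution of a collection is the graph
$\Gamma$ with the self-intersection numbers, the vertices coming from $\Gamma_0$
and the vertices $\tau(1),\dots,\tau(r)$. If $S$ is of type $\E_7$ or $\E_8$, we
fix one of the following two conditions and consider only the collections which
satisfy it.
\begin{enumerate}
\item[(a)] In the minimal resolution of the collection, no smooth point of
$\DD_0$ lying on $E_\eta$ is blown up.
\item[(b)] In the minimal resolution of the collection, no smooth point of
$\DD_0$ lying on $E_\xi$ is blown up. For curve valuations, moreover, no $C_i$ is
a curvette at $E_\xi$.
\end{enumerate}
On the other rational double points nothing is assumed.

\begin{theorem}\label{th:curves}
Let $C=\bigcup_{i=1}^rC_i$ be a curve on $(S,0)$. Up to a symmetry of $\Gamma_0$,
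the combinatorial type of the minimal embedded resolution of $C$ is determined by
its Weil--Poincar\'e series. Hence so is the topological type of the pair
$(L,C\cap L)$.
\end{theorem}

\begin{theorem}\label{th:div}
Let $v_1,\dots,v_r$ be different divisorial valuations on $(S,0)$. Up to a
symmetry of $\Gamma_0$, the combinatorial type of their minimal resolution is
determined by the series $P_{\{v_i\}}$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{Ark}. The clause on curvettes in (b) is not
spelled out in Section 5 of that paper, but it is part of the hypothesis
($\sigma_0\ne2$, respectively $\sigma_0\ne6$) under which the proof is carried
out in its Section 6. Without the clause both branches of Example~\ref{ex} would
satisfy (b), and Theorem~\ref{th:curves} would be false.
\end{remark}

\section{The case of one valuation}

Let $C$ be a branch and let $Q_0\in\DD_0,\ Q_1,Q_2,\dots$ be the successive
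infinitely near points of its strict transform on $\XX_0$. The \emph{type} of $C$
records, for each $j$, the multiplicity of the strict transform at $Q_j$ and the
exceptional components passing through $Q_j$. Here a component is named by its
vertex in $\Gamma_0$ or by the index of the point from which it arises. The
symmetries of $\Gamma_0$ act on types.

Blow up the points $Q_j$ as long as they lie on two exceptional components. The
result is the \emph{pre-resolution} of $C$, and its graph is a subdivision of
$\Gamma_0$. On it $\w C$ meets one component $E_{\sigma_0}$. Put
$\ell=(\w C\circ E_{\sigma_0})$.

For $\D_k$, $\E_6$, $\E_7$, $\E_8$ the graph $\Gamma_0$ consists of a centre $o$
and three tails. The \emph{weight} of a tail is the number of its vertices in
$\Gamma_0$ plus one. The weights are $2\le q\le s$, where
$$
(q,s)=(2,k-2),\ (3,3),\ (3,4),\ (3,5)
$$
respectively. The \emph{tail of $C$} is the (subdivided) tail containing
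$\sigma_0$; if $\sigma_0=o$, we take a tail of weight $2$. Let $c$ be its weight,
let $\eps$ be its end, and let $a$, $b$ be the other two weights. For $\A_k$ let
$o$ and $\eps$ be the ends of the chain, named so that $m_o(C)\le m_\eps(C)$, and
put $a=b=1$, $c=k$. In all cases put
$$
M=m_o(C),\qquad h=\Bigl(\frac1a+\frac1b+\frac1c-1\Bigr)^{-1}.
$$
Thus $h=k-2,\,6,\,12,\,30$ for $\D_k$, $\E_6$, $\E_7$, $\E_8$.

Label the vertices of the path from $\eps$ to $o$ in $\Gamma_0$ by the vectors
$(1,1),\dots,(1,c)$. When an edge is subdivided by a blow-up, label the new vertex
by the sum of the labels of its two neighbours. Adjacent labels always form a
basis of $\Z^2$. Let $(p,n)$ be the label of $\sigma_0$. The number
$p/n\in[1/c,1]$ determines $\sigma_0$ and the pre-resolution, and $n\ge2$ unless
$\sigma_0=\eps$.

\begin{lemma}\label{lem:formula}
There are numbers $N_1<N_2<\dots<N_{2g}$, $g\ge0$, such that
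\begin{equation}\label{eq:P}
P_C(t)=\frac{1-t^M}{(1-t^{M/a})(1-t^{M/b})}\,
\prod_{j=1}^g\frac{1-t^{N_{2j}}}{1-t^{N_{2j-1}}}\,.
\end{equation}
Put $N_j=\infty$ for $j>2g$. Then $N_1\ge m_\eps(C)$, and the number $\lambda$
defined by
\begin{equation}\label{eq:lambda}
\frac{N_1}{M}=\frac1c-\frac1h+\frac ch\,\lambda
\end{equation}
has the following properties.
\begin{enumerate}
\item[1)] If $\sigma_0\ne\eps$, then $\lambda=p/n<1$ and
$N_2=nN_1=m_{\sigma_0}(C)$.
\item[2)] If $\sigma_0=\eps$ and $\ell=1$, then $\lambda=\infty$.
\item[3)] If $\sigma_0=\eps$ and $\ell>1$, then $1<\lambda<\infty$ and
$N_2\ge2N_1$. Here $N_2$ is the multiplicity of $C$ along a component created in
its minimal resolution.
\end{enumerate}
The series $P_C$, the end $\eps$ and the number $M$ determine the type of $C$.
\end{lemma}

\begin{proof}
\emph{The pre-resolution.} Give $\eps$ a fictitious neighbour with the label
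$(1,0)$. For each vertex $\delta\ne o$ of $[\eps,o]$, the sum of the labels of its
two neighbours is $-(E_\delta\circ E_\delta)$ times its own label: this holds in
$\Gamma_0$ and is preserved by blow-ups. A function satisfying the same recursion
is therefore a linear function of the label. By the definition of the inverse
matrix, this applies to $m_{\delta o}$ and to $m_{\delta\eps}$ on the whole path,
and to $m_{\delta\sigma_0}$ on the part up to $\sigma_0$, if their values at
$(1,0)$ are taken to be $0$, $1$ and $0$ respectively.

In particular $m_{\delta o}=jm_{oo}/c$ at the label $(1,j)$, and similarly on the
other tails. The equation at the vertex $o$ of $\Gamma_0$ reads
$m_{oo}\bigl(2-\frac{a-1}a-\frac{b-1}b-\frac{c-1}c\bigr)=1$, so $m_{oo}=h$. Hence
\begin{equation}\label{eq:three}
m_{\sigma_0o}=\frac{nh}c,\qquad
m_{\sigma_0\eps}=p+\frac{n(h-c)}{c^2},\qquad
m_{\sigma_0\sigma_0}=n\,m_{\sigma_0\eps}.
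\end{equation}
On the pre-resolution $m_\delta(C)=\ell m_{\delta\sigma_0}$. By
Lemma~\ref{lem:tree}, the multiplicities of $C$ at the ends of the other two tails
are $M/a$ and $M/b$. Together with $o$ these ends give the first fraction in
(\ref{eq:P}); for $\A_k$ this fraction is the factor $(1-t^M)^{-1}$ of the end
$o$. The end $\eps$ and the additional edge or arrow at $\sigma_0$ give
$(1-t^{nN})/(1-t^N)$, where $N=m_\eps(C)$. For $\sigma_0=\eps$ this is $1$.
Otherwise we put $N_1=N$, $N_2=nN$, and 1) follows from (\ref{eq:three}).

\emph{The remaining blow-ups.} Suppose that $\w C$ meets the exceptional divisor
at a smooth point, lying on $E_\sigma=\{x=0\}$, with intersection number $e>1$.
At the start $(\sigma,e)=(\sigma_0,\ell)$. For a suitable coordinate $y$, the
curve $\w C$ has a parametrization $x=\theta^e$, $y=\theta^f+\cdots$ with
$e\nmid f$. Put $e'=\gcd(e,f)<e$. We recall the standard description of the next
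blow-ups, which are prescribed by Euclid's algorithm for $(e,f)$; see, e.g.,
\cite{Wall}. They attach to $\sigma$ a chain of components whose valuations are
monomial in $x,y$. The orders of $(x,y)$ are $(1,\lceil f/e\rceil)$ at the free
end $\rho$ of the chain and $(e/e',f/e')$ at the last created vertex
$\sigma'\ne\rho$. The new strict transform meets only $E_{\sigma'}$, with
intersection number $e'$.

Along a component with the orders $(i,j)$ the multiplicity of $C$ is
$i\,m_\sigma(C)+\min(if,je)$. Therefore
\begin{equation}\label{eq:step}
m_\rho(C)=m_\sigma(C)+f,\qquad m_{\sigma'}(C)=\frac e{e'}\,m_\rho(C)\ge2m_\rho(C).
\end{equation}
We repeat this step with $(\sigma',e')$ until the intersection number becomes $1$,
and arrive at the minimal resolution of $C$. In each chain $\chi_\rho=1$,
$\chi_{\sigma'}=-1$, and $\chi=0$ elsewhere. So each step appends the two numbers
(\ref{eq:step}) to the increasing sequence $N_j$. This proves (\ref{eq:P}) and 2).
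In the situation of 3) one has $N_1=\ell m_{\eps\eps}+f$, that is,
$\lambda=1+f/\ell$.

\emph{The type.} Given $\eps$ and $M$, divide $P_C$ by the first fraction in
(\ref{eq:P}). There are no cancellations in the quotient, so it gives all the
$N_j$. Then $\lambda$ gives $\sigma_0$, and $\ell=M/m_{\sigma_0o}$. Finally
(\ref{eq:step}) gives the successive numbers $f$, and hence the type.
\end{proof}

It remains to find $M$ and the tail.

\begin{proposition}\label{prop:one}
Let $C$ and $C'$ be branches with $P_C=P_{C'}$. Then either their types agree up
to a symmetry of $\Gamma_0$, or $S$ is of type $\E_7$ or $\E_8$ and, possibly
after exchanging $C$ and $C'$, the following holds.
\begin{enumerate}
\item[$(*)$] The strict transform of $C$ passes through a smooth point of $\DD_0$
on $E_\xi$. The minimal resolution of $C'$ blows up a smooth point of $\DD_0$ on
$E_\eta$ and creates a component $E_\sigma$ with $m_\sigma(C')>m_\xi(C)$.
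\end{enumerate}
\end{proposition}

\begin{proof}
For $\A_k$ one has $M\le m_\eps(C)\le N_1$, so $M$ is the smallest visible
exponent. The two ends are symmetric, and Lemma~\ref{lem:formula} applies. In the
other cases tails of equal weight are symmetric, so it suffices to show that
$(M,c)=(M',c')$ or that $(*)$ holds. (Primes refer to $C'$.) Let
$z_1\le z_2\le z_3$ be the three smallest exponents in the denominator of the
reduced form, counted with repetitions and completed by $\infty$ if necessary.

We first describe this triple. By (\ref{eq:lambda}), $N_1\ge M/c$, with equality
only for $\sigma_0=o$. Since $h\ge c$, Lemma~\ref{lem:formula} also gives
$$
\frac{N_2}M\ \ge\ 2\Bigl(\frac1c-\frac1h\Bigr)+\frac ch\ =\ \frac2c+\frac{c-2}h .
$$
The right hand side exceeds $1/2$ if $c\le4$ or $c=h$. The only other possibility
is $c=5$, $h=30$. Then it equals $1/2$, and the inequality is strict unless
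$(p,n)=(1,2)$. Call the branch \emph{degenerate} in this last case. For a
non-degenerate branch $M/a,M/b\le M/2<N_2$, so only the factor $1-t^M$ of the
numerator of (\ref{eq:P}) can cancel, and only against some $1-t^{N_{2j-1}}$. Thus
$$
\{z_1,z_2,z_3\}=\{M/a,\,M/b,\,w\},
$$
where $w=N_1$ if $N_1\ne M$, and $w=N_3>M$ otherwise. In particular $w\ge N_1$,
and $w=N_1$ whenever $w<M$.

Call a branch \emph{short} if $c\le q$. Its triple is $\{M/s,M/q,w\}$ with
$w\ge M/2$ if $c=2$, and $\{M/s,w,M/2\}$ with $w>M/3$ if $c=q=3$. Hence
\begin{equation}\label{eq:short}
z_1=M/s,\quad z_2\ge M/q,\quad z_3\ge M/2,\qquad
\text{and}\quad z_2=M/q\iff c=2 .
\end{equation}
Call a non-degenerate branch \emph{long} if $c=s>q$. Its triple is
\begin{equation}\label{eq:long}
\{M/q,\,M/2,\,w\},\qquad w>M/s .
\end{equation}
A degenerate branch has $N_1=M/4$ and $N_2=M/2$, so $z_1=M/4$, $z_2=M/3$,
$z_3>M/2$. This triple is not that of a short branch, since $z_2/z_1<5/3$. It is
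not that of a long one, since no two entries are in the ratio $2:3$. So if $C$ is
degenerate, then so is $C'$, and $M=M'$. If both branches are short,
(\ref{eq:short}) gives $(M,c)=(M',c')$. Up to exchanging the branches, two cases
remain.

\emph{Both branches are long and $M<M'$.} The pairs $\{M/q,M/2\}$ and
$\{M'/q,M'/2\}$ lie in one triple, so they have a common element, which can only
be $M/2=M'/q$. Hence $q=3$, $w=M'/2=3M/4$ and $w'=M/3=2M'/9$. The inequality
$w'>M'/s$ forces $s=5$. Thus $S$ is of type $\E_8$, the triple is proportional to
$(4,6,9)$, and (\ref{eq:lambda}) gives $\lambda=7/2$, $\lambda'=1/3$.

\emph{The branch $C$ is long and $C'$ is short.} By (\ref{eq:long}), $z_1>M/s$.
By (\ref{eq:short}), $M'=sz_1>M$ and $z_3\ge M'/2>M/2$. Hence
$(z_1,z_2,z_3)=(M/q,M/2,w)$ and $M'=sM/q$. Now $z_2\ge M'/q$ means $q^2\ge2s$,
which for $s>q$ forces $(q,s)=(3,4)$. Then $z_2=3M'/8$, so $c'=3$, $w'=z_2$ and
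$w=M'/2=2M/3$. Thus $S$ is of type $\E_7$, the triple is proportional to
$(2,3,4)$, and (\ref{eq:lambda}) gives $\lambda=3/2$, $\lambda'=1/2$.

In both cases Lemma~\ref{lem:formula} shows that $\sigma_0=\eta$, $\ell>1$ and
$\sigma_0'=\xi$. Moreover $m_\xi(C')$ equals $3z_1$ in the first case and $2z_2$
in the second, which is less than $2z_3\le N_2$. This is $(*)$ with the branches
exchanged.
\end{proof}

\section{The case of several valuations}

For a collection of divisorial valuations, let $C_i$ denote a curvette at
$E_{\tau(i)}$ in the minimal resolution of the collection. For both kinds of
collections one then has $(C_i\circ C_j)=m_{\tau(i)\tau(j)}$ for $i\ne j$.

\begin{proposition}\label{prop:split}
The series $P_{\{v_i\}}$ determines all the series $P_{C_i}$ and all the numbers
$(C_i\circ C_j)$, $i\ne j$. For divisorial valuations it also determines the
numbers $m_{\tau(i)\tau(i)}$.
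\end{proposition}

\begin{proof}
Let $T$ be the smallest subtree of $\Gamma$ containing all the $\tau(i)$. For
$\gamma\in T$, let $d_\gamma$ be the number of edges of $T$ and arrows at
$\gamma$, and let $\Gamma_\gamma$ be the subtree formed by the vertices whose
nearest vertex in $T$ is $\gamma$. By Lemma~\ref{lem:tree}, the vectors
$\um_\sigma$, $\sigma\in\Gamma_\gamma$, lie on the ray of $\um_\gamma$. By the
same lemma different vertices of $T$ give different rays, since any two of them
lie on some path $[\tau(i),\tau(j)]$. As
$\sum_{\sigma\in\Gamma_\gamma}\chi_\sigma=2-d_\gamma$, we conclude:
\begin{equation}\label{eq:visible}
\text{if $d_\gamma\ne2$, the ray of $\um_\gamma$ contains a visible exponent.}
\end{equation}

\emph{Divisorial valuations.} Putting $t_j=1$ in (\ref{eq:def}) removes $v_j$ from
the collection. So we know $P_{v_i}$, then $m_{\tau(i)\tau(i)}$ by
Lemma~\ref{lem:const}, and then $P_{C_i}$ by (\ref{eq:curvette}). We also know the
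series of each pair $\{v_i,v_j\}$. For a pair, $T=[\tau(i),\tau(j)]$ and
$d_{\tau(i)}=1$. By (\ref{eq:visible}) and Lemma~\ref{lem:tree}, the minimum of
$n_j/n_i$ over the visible exponents $\un$ of this series is
$m_{\tau(i)\tau(j)}/m_{\tau(i)\tau(i)}$. This gives $(C_i\circ C_j)$.

\emph{Curve valuations.} Let $r\ge2$ and fix $i$. Put $t_i=t$ and $t_j=1$ for
$j\ne i$. By (\ref{eq:def}) the series becomes
\begin{equation}\label{eq:torres}
P_{C_i}(t)\prod_{j\ne i}\bigl(1-t^{(C_i\circ C_j)}\bigr).
\end{equation}
Divide by $(1-t)^{r-2}$ and let $t\to1$. By Lemma~\ref{lem:const} the limit is
$\kappa\prod_{j\ne i}(C_i\circ C_j)$. So the product of the positive numbers
$(C_i\circ C_j)$, $j\ne i$, is known. It suffices to find their ratios, for then
the numbers are known and (\ref{eq:torres}) gives $P_{C_i}$.

We may assume $r\ge3$. Walk in $T$ from the $i$-th arrow through the vertices with
$d_\gamma=2$ up to the first vertex $\gamma_i$ with $d_{\gamma_i}\ge3$ (possibly
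$\gamma_i=\tau(i)$). Among the visible exponents choose $\un$ with the least value
of
$$
\varphi(\un)=(n_1+\dots+n_r)/n_i .
$$
By Lemma~\ref{lem:tree}, $\varphi(\um_\gamma)$ increases strictly as $\gamma$ moves
in $T$ away from $\tau(i)$. All the vertices of $T$ outside $[\tau(i),\gamma_i]$
lie beyond $\gamma_i$. So (\ref{eq:visible}), applied to $\gamma_i$, shows that
$\un$ is proportional to $\um_\gamma$ for some $\gamma\in[\tau(i),\gamma_i]$. This
$\gamma$ lies on $[\tau(i),\tau(j)]$ for every $j\ne i$, and therefore
$$
(C_i\circ C_j)=\frac{m_{\tau(i)\gamma}}{m_{\gamma\gamma}}\,m_{\gamma\tau(j)}
\qquad(j\ne i).
$$
Thus the numbers $(C_i\circ C_j)$, $j\neq i$, are proportional to the known
numbers $n_j$.
\end{proof}

\begin{remark}
The proof used only that $\Gamma$ is a tree with a negative definite intersection
form. So Proposition~\ref{prop:split} holds on any fixed normal surface
singularity whose link is a rational homology sphere.
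\end{remark}

\begin{lemma}\label{lem:glue}
Let $\{C_i\}$ and $\{C_i'\}$ be two collections of $r$ different branches with
$(C_i\circ C_j)=(C_i'\circ C_j')$ for $i\ne j$. Suppose that, for each $i$, the
types of $C_i$ and $C_i'$ agree up to a symmetry depending on $i$. Then one
symmetry makes the types agree for all $i$, and $C_i$, $C_j$ have as many common
infinitely near points as $C_i'$, $C_j'$.
\end{lemma}

\begin{proof}
Let $\omega$ be the centre of $\Gamma_0$. This is $o$ for the types $\D$ and $\E$,
the middle vertex for $\A_k$ with $k$ odd, and the vertex created by a blow-up in
the middle edge for $\A_k$ with $k$ even. The symmetries of $\Gamma_0$ are the
permutations of the tails at $\omega$ which preserve their lengths. The effect of
a symmetry on the type of a branch depends only on the image of the tail
containing $\sigma_0$, and is trivial if $\sigma_0=\omega$.

Apply Lemma~\ref{lem:tree} to the path $[\omega,\tau(j)]$ and the vertex
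$\tau(i)$. It shows that two branches $C_i$, $C_j$ with $\sigma_0\ne\omega$ belong
to the same tail if and only if
$$
(C_i\circ C_j)\,m_{\omega\omega}>m_\omega(C_i)\,m_\omega(C_j).
$$
This condition is the same for both collections. So sending the tail of $C_i'$ to
that of $C_i$ is a well-defined injective map which preserves lengths. It extends
to the required symmetry.

On $\XX_0$ one has
$$
(C_i\circ C_j)=(\w C_i\circ\w C_j)+\sum_{\sigma,\delta\in\Gamma_0}
m_{\sigma\delta}\,(\w C_i\circ E_\sigma)(\w C_j\circ E_\delta).
$$
By Noether's formula, the intersection number of two germs on a smooth surface is
the sum of the products of their multiplicities at the common infinitely near
points. Hence the last sum depends only on the two types. For fixed types,
$(\w C_i\circ\w C_j)$ increases strictly with the number of common points, so this
number is determined.
\end{proof}

In the situation of Lemma~\ref{lem:glue}, the rule $Q_j(C_i)\mapsto Q_j(C_i')$ is
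a bijection between the infinitely near points of the two collections. It
respects their order and, after the symmetry, their incidences with the
exceptional components. Blowing up corresponding finite sets of points therefore
gives the same dual graph with the same self-intersection numbers.

\begin{proof}[Proof of Theorem~\ref{th:curves}]
Let $\bigcup C_i$ and $\bigcup C_i'$ have the same series. By
Proposition~\ref{prop:split}, the intersection numbers agree and
$P_{C_i}=P_{C_i'}$ for all $i$. Each of the conditions (a) and (b) excludes $(*)$,
so Proposition~\ref{prop:one} allows us to apply Lemma~\ref{lem:glue}. Blowing up
sufficiently many corresponding points, we get embedded resolutions of the same
combinatorial type. The minimal ones are obtained by contracting, as long as
possible, $(-1)$-components with $\chi_\sigma\ge0$, so they also have the same
type. The pair $(L,C\cap L)$ is recovered from the graph by plumbing; see
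\cite{EN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
Let $u_i$ be the number of points $Q_j(C_i)$ blown up in the minimal resolution of
$\{v_i\}$. The divisor $E_{\tau(i)}$ arises from the last of them, or is the
component of $\DD_0$ through $Q_0(C_i)$ if $u_i=0$. The minimal resolution consists
of the blow-ups of these points, for all $i$, and of no others. The multiplicity
of $C_i$ along the component arising from $Q_j(C_i)$ exceeds its multiplicities
along the components through that point. Therefore, for a fixed type of $C_i$, the
number $m_{\tau(i)\tau(i)}=m_{\tau(i)}(C_i)$ is a strictly increasing function
of $u_i$.

Let $\{v_i'\}$ have the same series. By Proposition~\ref{prop:split}, the
intersection numbers of the curvettes agree, $P_{C_i}=P_{C_i'}$ and
$m_{\tau(i)\tau(i)}=m_{\tau'(i)\tau'(i)}$. Suppose that some pair $C_i$, $C_i'$
satisfies $(*)$, after exchanging the collections if necessary. The minimal
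resolution of $\{v_i'\}$ resolves $C_i'$, so (a) fails. Under (b) we have $u_i=0$
and $\tau(i)=\xi$, and then
$$
m_{\tau(i)\tau(i)}=m_\xi(C_i)<m_\sigma(C_i')\le m_{\tau'(i)\tau'(i)},
$$
a contradiction. So Proposition~\ref{prop:one} again allows us to apply
Lemma~\ref{lem:glue}. The equality $m_{\tau(i)\tau(i)}=m_{\tau'(i)\tau'(i)}$ now
gives $u_i=u_i'$. Hence the two minimal resolutions blow up corresponding points,
and $\tau(i)$ corresponds to $\tau'(i)$.
\end{proof}

\end{document}
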